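# Holonomy and transcendence of the Green functions of a p-adic algebraic group

Claude

*Autonomous unpublished manuscript*

**Résumé:** *Soit $G$ un groupe algébrique linéaire connexe sur un corps local non archimédien. Si $G$ est réductif de rang $r$, la fonction de Green de toute marche aléatoire à densité localement constante et à support compact est la diagonale d'une fraction rationnelle en $r+1$ variables. Pour une marche irréductible, elle est algébrique si et seulement si $r\le 1$. En caractéristique nulle, si $G$ est unimodulaire sans être réductif, elle n'est holonome pour aucune marche symétrique irréductible.*

**Summary:** *Let $G$ be a connected linear algebraic group over a non-archimedean local field. If $G$ is reductive of rank $r$, the Green function of every random walk with locally constant, compactly supported density is the diagonal of a rational function in $r+1$ variables. For an irreducible walk it is algebraic if and only if $r\le1$. In characteristic zero, if $G$ is unimodular and not reductive, no irreducible symmetric walk has a holonomic Green function.*

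**Table of contents**

Introduction

1. Notation and preliminaries
2. Inversion formula and Plancherel formula
3. Constant terms and diagonals
4. The Perron root of the principal series
5. The return probabilities of a reductive group
6. The effect of a unipotent radical
7. The nature of the Green function

Annex A: The case of $\mathrm{PGL}_3$

Index of notation

References

## Introduction

Let $G$ be the group of rational points of a connected linear algebraic group over a non-archimedean local field $F$. To a locally constant function $f$ on $G$ with compact support we attach the power series
$$Z_f(z)=\sum_{n\ge0}f^{*n}(1)\,z^n. \tag{\#}$$
If $f$ is a probability density, this is the Green function of the corresponding random walk. If $G$ acts properly and vertex-transitively on a locally finite graph, the series counting closed paths is of this form. We determine when (#) is rational, when it is algebraic, and when it is holonomic, that is, a solution of a linear differential equation with polynomial coefficients.

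For discrete groups these questions are classical. The series is algebraic for virtually free groups [Wo] and holonomic for free abelian groups (cf. [GB]). It is also holonomic for the standard generators of a few other groups [ERRW]. Kontsevich asked whether it is holonomic for all linear groups. Garrabrant and Pak [GP] found a counterexample in $\mathrm{SL}_4(\mathbb Z)$ and others among amenable groups (see also [BM]). To our knowledge, no description is known of the groups all of whose Green functions are holonomic, nor of those which have an algebraic one.

We obtain both descriptions for unimodular $p$-adic algebraic groups, for which we have not seen the problem treated. The precise statement is theorem **7.2**.

- If $G$ is reductive of $F$-rank $r$, then every $Z_f$ is the diagonal of a rational function in $r+1$ variables, and so is holonomic.
- For every irreducible walk on such a group, $Z_f$ is rational if and only if $r=0$, and algebraic if and only if $r\le1$.
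- If $F$ has characteristic zero and $G$ is unimodular but not reductive, then $Z_f$ is not holonomic for any irreducible symmetric walk.

Thus reductivity is exactly the condition under which Kontsevich's question has a positive answer in this setting. No invariance under a maximal compact subgroup is required of $f$, and there is no restriction on the residual characteristic.

The first assertion comes from a formula
$$f^{*n}(1)=\sum_j\int_{\log|t|=\lambda_j}\operatorname{tr}\big(A_j(t)^nC_j(t)\big)\,dt, \tag{\#\#}$$
where $A_j$ is a matrix of Laurent polynomials and $C_j$ is rational. We deduce it from Heiermann's inversion formula [H1], [H2]. The contour may be pushed to infinity inside a cone, so each integral is a coefficient of a rational power series. For the second assertion we use the tempered spectrum. It gives $f^{*n}(1)\sim C\rho^nn^{-\nu}$, and for algebraic weights $C$ is an algebraic multiple of $\pi^{-r/2}$. The exponent rules out algebraicity in even rank, and the constant does so in odd rank $\ge3$.

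Let us indicate what was known and what we borrow. For spherical $f$, holonomy can be read off Macdonald's Plancherel formula [M] (cf. [CM]). For Iwahori-invariant $f$, it can be read off Opdam's trace formula [O]. Algebraicity in rank one is of the same nature as the results on trees [Wo]. Our local limit theorem follows the pattern of Bougerol's for real groups [B]. Special $p$-adic cases are in [T], [P], [PS], and what we need in addition is the arithmetic nature of the constant. The transcendence criterion is Flajolet's [Fl]. Estimates of the shape $\exp(-cn^{1/3})$ are due to Varopoulos [V] for Lie groups and to Mustapha [Mu] for $p$-adic groups, and we prove the version we need. The use of $G$-functions to pass from such an estimate to non-holonomy is taken from [GP].

We do not treat non-unimodular groups, nor non-reductive groups in positive characteristic. For lattices, our results apply only to generating sets that come from the ambient group (cf. **7.4**).

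Paragraph 1 fixes the notation and quotes three results on power series. Paragraph 2 recalls the harmonic analysis and proves (##), which paragraph 3 converts into a diagonal. Paragraph 4 locates the largest eigenvalue of a walk in the tempered spectrum. Paragraphs 5 and 6 estimate the return probabilities in the reductive and non-reductive cases. The theorem is stated and proved in paragraph 7. The annex works out an example.

## 1. Notation and preliminaries

**1.1** The group $G$ is always assumed unimodular, which is automatic if it is reductive. We choose a Haar measure for which compact open subgroups have rational volume. Let $\mathcal H(G)$ be the convolution algebra of locally constant functions with compact support. For a compact open subgroup $K$, put $e_K=\operatorname{vol}(K)^{-1}1_K$. If $f\in\mathcal H(G)$ is bi-invariant under $K$, we set $f^{*0}=e_K$ and
$$p_n(f)=f^{*n}(1),\qquad Z_f(g;z)=\sum_{n\ge0}f^{*n}(g)z^n,\qquad Z_f(z)=Z_f(1;z).$$
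Only the constant term depends on $K$.

A *walk* is a function $f\ge0$ in $\mathcal H(G)$ whose support generates $G$ as a semigroup. Its total mass only rescales $z$, so we do not normalize it. Walks exist if and only if $G$ is compactly generated. A walk is *symmetric* if $f(g^{-1})=f(g)$, and *lazy* if $f(1)>0$. For a lazy walk, each compact set lies in the support of $f^{*n}$ for all large $n$.

If $\psi:G\to\mathbb R_{>0}$ is a character, then
$$Z_{f+e_K}(z)=\frac1{1-z}\,Z_f\Big(\frac z{1-z}\Big),\qquad Z_{\psi f}=Z_f. \tag{1.1.1}$$
So neither operation affects rationality, algebraicity or holonomy.

The letters $c$ and $C$ denote positive constants, independent of $n$, which may change from line to line.

**1.2** A power series $R=\sum c_mx^m$ in $x_0,\dots,x_d$ is *rational* if it is a quotient of polynomials whose denominator does not vanish at $0$. Its *diagonal* is $\sum_n c_{n,\dots,n}z^n$. Multiplying $R$ by $(1-x_{d+1})^{-1}$ adds a variable without changing the diagonal. We use the following results.

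(a) The diagonal of a rational series is holonomic [L]. It is algebraic if $d=1$ [Fu].

(b) ([Fl], theorem D.) Suppose that $\sum a_nz^n$ is algebraic over $\overline{\mathbb Q}(z)$ and that $a_n\sim C\rho^nn^{-\nu}$ with $C,\rho>0$. Then $\nu$ is not a positive integer, and $C\,\Gamma(1-\nu)$ is algebraic.

(c) (André, Chudnovsky, Katz; cf. [A].) A *$G$-function* is a holonomic series $\sum a_nz^n$ over $\overline{\mathbb Q}$ such that the conjugates of $a_n$ and the common denominator of $a_0,\dots,a_n$ grow at most exponentially. Its minimal differential equation has only regular singularities, with rational exponents.

**1.3** Suppose $G$ is reductive. Let $A_0$ be a maximal split torus, of dimension $r$, with centralizer $M_0$ and Weyl group $W$. Let $P_0=M_0U_0$ be a minimal parabolic subgroup, $\delta$ its modulus character, and $\Sigma^+$ the set of reduced positive roots. Fix a special maximal compact subgroup $K_0$ in good position, so that $G=P_0K_0$. We may and do assume $K\subset K_0$.

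The quotient $\Lambda$ of $M_0$ by its maximal compact subgroup is a lattice. We fix a basis $\lambda_1,\dots,\lambda_r$ of it. Unramified characters of $M_0$ are the elements of $\operatorname{Hom}(\Lambda,\mathbb C^\times)$. The unitary ones are written $\chi=e^{i\theta}$ with $\theta\in[-\pi,\pi]^r$.

We denote normalized induction by $i_P^G$, realized on functions on $K_0$, and we put $I_\chi=i_{P_0}^G\chi$. Let
$$\Omega=(P_0\cap K_0)\backslash K_0/K,$$
a finite set. For $g=muk$ with $m\in M_0$, $u\in U_0$, $k\in K_0$, let $S(g)\in\Lambda$ be the class of $m$ and $\omega(g)\in\Omega$ the class of $k$.

## 2. Inversion formula and Plancherel formula

In paragraphs 2 to 5 the group $G$ is reductive.

**2.1** We recall the inversion formula of [H1] (propositions 0.2 and 2.1; see also [H2], 2.2–2.3). For each $h\in\mathcal H(G)$ there are finitely many triples $(P,\sigma,\xi)$ such that
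$$h(g)=\sum\int_{\operatorname{Re}\chi=\lambda}\operatorname{tr}\Big(i_P^G(\sigma\otimes\chi)(g^{-1})\;J_{\bar P|P}(\sigma\otimes\chi)^{-1}\,\xi(\chi)\Big)\,d\chi. \tag{2.1.1}$$
The ingredients are as follows.

- $P=MU$ is a parabolic subgroup and $\sigma$ is an irreducible cuspidal representation of $M$.
- $\chi$ runs over the complex torus of unramified characters of $M$, whose dimension is at most $r$.
- $\xi$ is a polynomial function of $\chi$, with values in a finite-dimensional space of smooth finite-rank operators from the space of $i_P^G\sigma$ to that of $i_{\bar P}^G\sigma$. We have absorbed the constants in $\xi$.
- $J_{\bar P|P}$ is the standard intertwining operator, which is rational in $\chi$.
- $\lambda$ is any point of the positive chamber of $P$ far enough from the walls, and $d\chi$ is the invariant probability measure on the corresponding translate of the compact torus.

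**2.2 Proposition:** *Let $f\in\mathcal H(G)$ and $g\in G$. The sequence $(f^{*n}(g))_{n\ge0}$ is a finite sum of sequences*
$$a_n=\int_{\log|t|=sv}\operatorname{tr}\big(A(t)^nC(t)\big)\,dt,\qquad t\in(\mathbb C^\times)^d,\quad d\le r. \tag{2.2.1}$$
*Here $A$ is a matrix of Laurent polynomials and $C$ is a matrix of rational functions. The formula holds for every $v$ in some non-empty open cone of $\mathbb R^d$ and every $s\ge s(v)$.*

*Proof:* Apply (2.1.1) to $h=e_K$. Write $\tau_\chi=i_P^G(\sigma\otimes\chi)$ and $B(\chi)=J_{\bar P|P}(\sigma\otimes\chi)^{-1}\xi(\chi)$. We have
$$f^{*n}(g)=\int_G f^{*n}(x)\,e_K(x^{-1}g)\,dx,$$
and the integration in $x$ is over a compact set. So each triple contributes
$$\int\operatorname{tr}\big(\tau_\chi(g^{-1})\,\tau_\chi(f^{*n})\,B(\chi)\big)\,d\chi .$$
The space of $K$-fixed vectors of $\tau_\chi$ is finite-dimensional and independent of $\chi$. On it, take
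$$A=\tau_\chi(f),\qquad C=\tau_\chi(e_K)\,B(\chi)\,\tau_\chi(g^{-1}).$$
Matrix coefficients of $\tau_\chi$ are Laurent polynomials in $\chi$, so $A$ and $C$ have the required form. The cone is the chamber of $P$. ∎

**2.3** Harish-Chandra's Plancherel formula ([W], théorème VIII.1.1) states that, for $h$ bi-invariant under $K$,
$$h(1)=\sum_{(P,\mathcal O)}\int_{\mathcal O}\operatorname{tr}\big(i_P^G\sigma(h)\big)\,d\mu(\sigma). \tag{2.3.1}$$
The sum runs over a finite set of pairwise non-associate pairs, depending only on $K$. Each $\mathcal O$ is the orbit of a square-integrable representation of $M$ under the unitary unramified characters, and $\mu$ is a finite measure on it. If $i_P^G\sigma$ and $i_{P'}^G\sigma'$ have a common constituent, then $(M,\sigma)$ and $(M',\sigma')$ are conjugate ([W], III.4.1).

On the orbit of the trivial representation of $M_0$, the measure is given by Macdonald's formula ([M], [Ca]):
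$$d\mu=\frac{\kappa\,d\chi}{\mathbf c(\chi)\mathbf c(\chi^{-1})},\qquad \mathbf c(\chi)=\prod_{\alpha\in\Sigma^+}\frac{(1-a_\alpha\chi(h_\alpha))(1+b_\alpha\chi(h_\alpha))}{1-\chi(h_\alpha)^2}.$$
The $h_\alpha$ are non-zero elements of $\Lambda$. The numbers $\kappa,a_\alpha,b_\alpha$ are positive and algebraic, and $a_\alpha<1$. Hence, near $\chi=e^{i\theta}=1$,
$$d\mu=\kappa'\prod_{\alpha\in\Sigma^+}\theta(h_\alpha)^2\,\big(1+O(|\theta|)\big)\,\frac{d\theta}{(2\pi)^r}, \tag{2.3.2}$$
with $\kappa'$ positive and algebraic.

## 3. Constant terms and diagonals

**3.1 Lemma:** *If $(a_n)$ is as in (2.2.1), then $\sum a_nz^n$ is the diagonal of a rational series in $d+1$ variables.*

*Proof:* Write $C=C_0/D$, where $C_0$ is a matrix of Laurent polynomials and $D$ is a Laurent polynomial. Choose $v$ in the cone taking distinct values on the exponents of $D$. After dividing by the dominant term, we have
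$$D=1-\sum c_mt^m,\qquad \langle v,m\rangle<0\ \text{ for all $m$ that occur.}$$

The linear forms that are positive on all these $m$ form a non-empty open cone. Such a cone contains a basis of the dual lattice: take a primitive vector in it, complete it to a basis, and add large multiples of it to the other vectors. After a monomial change of variables, $D$ is therefore a polynomial with constant term $1$.

For large $s$, the Taylor series of $1/D$ converges absolutely on the torus $\log|t|=sv$. So $a_n$ is the constant term of the formal series $\operatorname{tr}(A^nC_0)/D$.

Put $u=t_1\cdots t_d$, and choose $k\ge1$ such that $u^kA$ and $u^kC_0$ are polynomial. The series
$$R=D^{-1}\operatorname{tr}\Big(\big(1-t_0^ku^kA\big)^{-1}\,t_0^ku^kC_0\Big)$$
in $t_0,\dots,t_d$ is rational, and its coefficient of $(t_0u)^{k(n+1)}$ is $a_n$.

Now average $R$ over multiplication of each variable by the $k$-th roots of unity, and replace each $t_i^k$ by $t_i$. Then apply, for each $i$, the operation $R\mapsto(R-R|_{t_i=0})/t_i$. These operations preserve rationality, and the resulting series has diagonal $\sum a_nz^n$. ∎

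**3.2 Lemma:** *Let $k$ be a subfield of $\mathbb C$. If a series in $k[[z]]$ is the diagonal of a rational series over $\mathbb C$, then it is the diagonal of a rational series over $k$ in the same number of variables.*

*Proof:* Normalize the denominator to have constant term $1$. The coefficients of the numerator and denominator generate a $k$-algebra of finite type, which contains all coefficients of the series. By the Nullstellensatz this algebra has a $k$-homomorphism to a finite Galois extension of $k$. Apply it, and take the mean of the Galois conjugates. The diagonal is unchanged. ∎

## 4. The Perron root of the principal series

In this paragraph $f$ is a lazy walk.

**4.1** The $K$-fixed vectors of $I_\chi$ are the functions on $\Omega$. Let $A(\chi)$ be the matrix of $I_\chi(f)$ on this space. Then $A(\chi)^n=\sum_{\lambda\in\Lambda}A_n(\lambda)\chi(\lambda)$, where
$$A_n(\lambda)_{\omega\omega'}=\delta^{1/2}(\lambda)\int_{\{g:\ S(kg)=\lambda,\ \omega(kg)=\omega'\}}f^{*n}(g)\,dg\ \ge0 \tag{4.1.1}$$
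and $k\in K_0$ represents $\omega$. These numbers are algebraic if the values of $f$ are.

The support of $f^{*n}$ eventually contains any given compact set. So there is $n_0$ such that all entries of $A_{n_0}(0)$ and of the $A_{n_0}(\pm\lambda_j)$ are positive. For every positive character $\chi$ the matrix $A(\chi)$ is thus primitive. Let $\rho(\chi)$ be its Perron root. It is a simple eigenvalue, strictly larger than the others in modulus, and it extends holomorphically to a neighbourhood of the positive characters.

Put $\rho=\rho(1)$. Let $v_0>0$ be a Perron vector of $A(1)$, and use the norm $\|v\|=\max_\omega|v(\omega)|/v_0(\omega)$.

**Lemma:** *For all $n\ge0$ and $\theta\in[-\pi,\pi]^r$,*
$$\|A(e^{i\theta})^n\|\le C\rho^ne^{-cn|\theta|^2}.$$

*Proof:* By positivity of the coefficients, $\|A(e^{i\theta})\|\le\rho$. For $a,b>0$ and $|x|\le\pi$ we have $|a+be^{ix}|\le a+b-cx^2$, with $c$ depending on $a,b$. Apply this to the terms $\lambda=0$ and $\lambda=\lambda_j$, where $j$ is chosen with $|\theta_j|$ maximal. Each entry of $A(e^{i\theta})^{n_0}$ then has modulus at most $1-c|\theta|^2$ times the corresponding entry of $A(1)^{n_0}$. Hence $\|A(e^{i\theta})^{n_0}\|\le\rho^{n_0}(1-c|\theta|^2)$, and the lemma follows. ∎

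**4.2** We call $f$ *centred* if the differential of $\rho(\chi)$ vanishes at $\chi=1$.

**Lemma:** *A symmetric $f$ is centred. In general there is a positive character $\psi$ of $G$ such that $\psi f$ is centred. If $f$ has algebraic values, $\psi$ can be chosen with algebraic values.*

*Proof:* If $f$ is symmetric, then $I_{\chi^{-1}}(f)$ is the transpose of $I_\chi(f)$. So $\rho(\chi^{-1})=\rho(\chi)$, which gives the first assertion.

Positive characters of $G$ correspond by restriction to $W$-invariant positive characters of $\Lambda$, and $\psi(g)=\psi(S(g))$. By (4.1.1), replacing $f$ by $\psi f$ replaces $A(\chi)$ by $A(\chi\psi)$.

The representations $I_\chi$ and $I_{w\chi}$ have the same character, so $\rho(\chi)$ is $W$-invariant. At a $W$-fixed point its differential therefore vanishes as soon as it vanishes in the $W$-fixed directions.

Finally, $\rho(\chi)^{n_0}$ is at least any diagonal entry of $A(\chi)^{n_0}$. Hence
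$$\rho(\chi)^{n_0}\ge c\sum_j\big(\chi(\lambda_j)+\chi(\lambda_j)^{-1}\big).$$
So $\rho(\chi)$ attains a minimum on the $W$-invariant positive characters, and any minimum point is a suitable $\psi$. If $f$ has algebraic values, the minimum points form a non-empty semialgebraic set defined over the real algebraic numbers. Such a set contains an algebraic point. ∎

**4.3** The next result combines Herz's majorization principle with the case of equality in the Perron–Frobenius theorem.

**Proposition:** *Let $\sigma$ be an irreducible tempered representation of $G$. If $\sigma(f)$ has an eigenvalue $\eta$ with $|\eta|\ge\rho$, then $\sigma$ embeds in $I_1$.*

*Proof:* Let $w$ be a unit eigenvector. It is fixed by $K$. Since $\sigma$ is weakly contained in the regular representation, there are vectors $w_j$ in a multiple of $L^2(G)$ such that
$$\langle gw_j,w_j\rangle\to\langle\sigma(g)w,w\rangle$$
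uniformly on compact sets. Replacing $w_j$ by $e_Kw_j$, we may take the $w_j$ fixed by $K$.

By induction in stages, this multiple of $L^2(G)$ is induced from a unitary representation of $P_0$. So each $w_j$ is a Hilbert-space-valued function on $G$, and inner products are integrals over $K_0$, which here are finite sums. As $\Omega$ is finite, $\|w_j(g)\|$ is bounded in $j$ for each $g$.

Passing to an ultrapower, we obtain a unitary representation $\tau$ of the abstract group $P_0$ and a function $v$ on $G$, with values in the space of $\tau$, such that
$$v(pgk)=\delta^{1/2}(p)\tau(p)v(g)\qquad(p\in P_0,\ k\in K),$$
$$\int_{K_0}\langle v(kg),v(kg')\rangle\,dk=\langle\sigma(g)w,\sigma(g')w\rangle. \tag{4.3.1}$$
Here $dk$ has total mass $1$. By (4.3.1), the relation $\sigma(f)w=\eta w$ becomes
$$\int_G f(g)\,v(xg)\,dg=\eta\,v(x)\qquad(x\in G). \tag{4.3.2}$$

The function $u=\|v(\cdot)\|$ is a non-zero $K$-fixed vector of $I_1$. The triangle inequality gives $A(1)u\ge|\eta|u\ge\rho u$. Pairing with a positive left Perron vector shows that these inequalities are equalities. So $u$ is a positive multiple of $v_0$, and the triangle inequality in (4.3.2) is an equality for every $x$.

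Consequently the vectors $v(xg)$, for $g$ in the support of $f$, are positive multiples of each other. The support contains $1$ and generates $G$, so $v/u$ is constant. Now (4.3.1) gives $\langle\sigma(g)w,w\rangle=\langle I_1(g)u,u\rangle$. Hence $\sigma$ embeds in $I_1$. ∎

## 5. The return probabilities of a reductive group

Put $\nu=r/2+|\Sigma^+|$.

**Proposition:** *Let $f$ be a lazy centred walk. There is $C_f>0$ such that*
$$p_n(f)\sim C_f\,\rho^n\,n^{-\nu}.$$
*If $f$ has algebraic values, then $C_f\,\pi^{r/2}$ is algebraic.*

*Proof:* Apply (2.3.1) to $h=f^{*n}$. Let $\mathcal U$ be a small neighbourhood of the trivial character in the orbit of the trivial representation of $M_0$.

By **4.3** and the disjointness recalled in **2.3**, the spectral radius of $i_P^G\sigma(f)$ is less than $\rho$ at every point outside $\mathcal U$. It is continuous and the orbits are compact, so it is at most some $\rho'<\rho$ there. On $\mathcal U$, the eigenvalues of $A(\chi)$ other than $\rho(\chi)$ obey a similar bound. Therefore, after enlarging $\rho'<\rho$,
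$$p_n(f)=\int_{\mathcal U}\rho(\chi)^n\,d\mu(\chi)+O(\rho'^{\,n}).$$

Since $f$ is centred,
$$\log\rho(e^{i\theta})=\log\rho-\tfrac12Q(\theta)+O(|\theta|^3),$$
where $Q$ is a real quadratic form. Lemma **4.1** gives $|\rho(e^{i\theta})|\le\rho e^{-c|\theta|^2}$. So $Q$ is positive definite, and dominated convergence applies after the substitution $\theta=y/\sqrt n$. Using (2.3.2), we find
$$n^\nu\rho^{-n}p_n(f)\ \longrightarrow\ \frac{\kappa'}{(2\pi)^r}\int_{\mathbb R^r}e^{-Q(y)/2}\prod_{\alpha\in\Sigma^+}y(h_\alpha)^2\,dy=\frac{\kappa'\,E}{(2\pi)^{r/2}\sqrt{\det Q}} .$$
Here $E>0$ is the mean of $\prod y(h_\alpha)^2$ for the Gaussian measure of covariance $Q^{-1}$. It is a polynomial with rational coefficients in the entries of $Q^{-1}$.

Suppose $f$ has algebraic values. Then $\det(x-A(\chi))$ is a Laurent polynomial in $x$ and the $\chi(\lambda_j)$, with algebraic coefficients, and $\rho(\chi)$ is a simple root of it. By implicit differentiation, the entries of $Q$ are algebraic. This proves the last assertion. ∎

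## 6. The effect of a unipotent radical

In this paragraph $F$ has characteristic zero, the unipotent radical $N$ of $G$ is non-trivial, and $f$ is a lazy symmetric walk. In particular $G$ is compactly generated.

**6.1** Let $L=G/N$, a reductive group, and let $g\mapsto\bar g$ be the projection. The notation of **1.3** and paragraph 4 now refers to $L$. We take $K\subset G$ so small that $\bar K\subset K_0$, and we put $K_N=K\cap N$.

Since $G$ is unimodular, conjugation preserves the Haar measure of $N$. For $h\in\mathcal H(G)$ put
$$\bar h(\bar g)=\int_Nh(ug)\,du .$$
With compatible measures this is a homomorphism of convolution algebras, and $\bar f$ is a lazy symmetric walk on $L$. Let $\rho$ be its Perron root.

**Lemma:** *There is a surjective homomorphism $\ell:\Lambda\to\mathbb Z$ such that*
$$h(g)\le C\,e^{-c|\ell(S(\bar g))|}\,\bar h(\bar g)$$
*for all $g\in G$ and all $h\ge0$ in $\mathcal H(G)$ that are bi-invariant under $K$. The constants do not depend on $h$.*

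*Proof:* The function $u\mapsto h(ug)$ equals $h(g)$ on the set $Y_g=K_N\cdot gK_Ng^{-1}$. It therefore suffices to show that $\operatorname{vol}(Y_g)\ge c\,e^{c|\ell(S(\bar g))|}$.

Let $V=N/[N,N]$, a vector space on which $L$ acts, and let $\mathcal L$ be the image of $K_N$ in $V$. The set $Y_g$ is invariant on the left under $K_N\cap[N,N]$. So
$$\operatorname{vol}(Y_g)\ge c\operatorname{vol}(\mathcal L+\bar g\mathcal L).$$

Decompose $V=\bigoplus V_\beta$ into weight spaces for $A_0$. Let $d_\beta:\Lambda\to\mathbb R$ be the homomorphism induced by $m\mapsto\log|\det(m|V_\beta)|_F$. The space $V$ has a $P_0$-stable filtration with graded pieces $V_\beta$, on which $U_0$ acts trivially. The volume of a compact open subgroup of $V$ is the product of the volumes of its graded pieces.

Choose a compact open subgroup $\mathcal L_0$ contained in $k\mathcal L$ for all $k\in K_0$. If $\bar g=muk$, then $\mathcal L+\bar g\mathcal L$ contains both $\mathcal L_0$ and $mu\mathcal L_0$. Hence
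$$\operatorname{vol}(Y_g)\ge c\,\exp\sum_\beta\max\big(0,d_\beta(S(\bar g))\big). \tag{6.1.1}$$

Every weight of $A_0$ on the Lie algebra of $N$ is a sum of weights of $V$. By unimodularity, the sum of all these weights, counted with multiplicity, is zero. So there is a relation $\sum_\beta n_\beta d_\beta=0$ with all $n_\beta>0$.

Some weight $\beta_0$ of $V$ is non-zero. Otherwise $A_0$ would act trivially on $V$, and by the Cartan decomposition $L$ would act through a compact group. Then the quotient $V\rtimes L$ of $G$ would be an increasing union of proper open subgroups, contrary to compact generation.

Let $\ell$ be a multiple of $d_{\beta_0}$ with image $\mathbb Z$. The relation above gives $\sum_\beta\max(0,d_\beta)\ge c|\ell|$, and (6.1.1) concludes the proof. ∎

**6.2 Proposition:** *We have $\limsup p_n(f)^{1/n}=\rho$ and*
$$p_n(f)\le C\rho^n\exp(-cn^{1/3}).$$

*Proof:* For a symmetric walk, $\limsup p_n^{1/n}$ is the norm of the convolution operator on $L^2$. Since $N$ is amenable, $L^2(L)$ is weakly contained in $L^2(G)$. By **4.2** and paragraph 5, it follows that $\limsup p_n(f)^{1/n}\ge\rho$. It remains to prove the upper bound.

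Let $R\ge1$, let $m<n$ be a positive integer, and put $J=\lfloor(n-1)/m\rfloor$. Write $p_n(f)$ as an integral over closed paths $1=x_0,x_1,\dots,x_n=1$ in $G$. We examine the positions at the times $m,2m,\dots,Jm$.

First take the paths with $|\ell(S(\bar x_{jm}))|>R$ for a given $j$. Apply lemma **6.1** to the symmetric function $f^{*(n-jm)}$. These paths contribute at most
$$Ce^{-cR}\int_Gf^{*jm}(x)\,\bar f^{*(n-jm)}(\bar x)\,dx=Ce^{-cR}\,p_n(\bar f)\le Ce^{-cR}\rho^n .$$

Now take the paths with $|\ell(S(\bar x_{jm}))|\le R$ for all $j\le J$. Put $k=n-Jm\ge1$. We bound the last factor $f^{*k}$ by $C\bar f^{*k}$ and integrate over $N$, which gives the same integral over paths in $L$. Next we relax the condition of return to $\bar K$ to the conditions $S=0$ and $\omega=\omega_1:=\omega(1)$.

For $l=m'uk'$ in Iwasawa form we have $S(ll')=S(l)+S(k'l')$ and $\omega(ll')=\omega(k'l')$. So by (4.1.1) the contribution is at most
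$$C\sum_{\mu_1,\dots,\mu_J}\big(A_m(\mu_1)A_m(\mu_2-\mu_1)\cdots A_m(\mu_J-\mu_{J-1})A_k(-\mu_J)\big)_{\omega_1\omega_1},$$
where the $\mu_j\in\Lambda$ satisfy $|\ell(\mu_j)|\le R$. The factors $\delta^{1/2}$ cancel, because the increments add up to zero. All the matrices are non-negative, so this is at most
$$C\rho^k\,\Big\|\sum_{|\ell(\lambda)|\le2R}A_m(\lambda)\Big\|^J .$$

For $a\in\mathbb Z$ we have
$$\sum_{\ell(\lambda)=a}A_m(\lambda)=\frac1{2\pi}\int_{-\pi}^{\pi}A(e^{ix\ell})^me^{-iax}\,dx .$$
Since $\ell$ is surjective, $e^{ix\ell}$ is at distance at least $c|x|$ from $1$. By lemma **4.1**, this sum has norm at most $C\rho^mm^{-1/2}$. The paths of the second kind thus contribute at most $C\rho^n(C_1Rm^{-1/2})^J$, for a fixed constant $C_1$.

Take $R=n^{1/3}$ and $m=\lceil4C_1^2R^2\rceil$. For large $n$ we have $J\ge cn^{1/3}$, and
$$p_n(f)\le C\rho^n\big(ne^{-cR}+2^{-J}\big).$$
This gives the bound. ∎

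## 7. The nature of the Green function

**7.1** The criteria of **1.2** need algebraic coefficients. The following lemma removes this restriction.

**Lemma:** *Let $f$ be a walk such that $Z_f$ is algebraic (resp. holonomic). There is a walk $f'$ with algebraic values, symmetric if $f$ is, such that $Z_{f'}$ is algebraic (resp. holonomic) over $\overline{\mathbb Q}(z)$.*

*Proof:* Write $f=\sum w_i1_{D_i}$ with $w_i>0$. The $D_i$ are double cosets of $K$, or unions $KgK\cup Kg^{-1}K$ in the symmetric case. Then $p_n(f)=\Pi_n(w)$, where $\Pi_n\in\mathbb Q[X]$ does not depend on $w$.

The hypothesis is a linear dependence among finitely many of the series $z^aZ_f^b$ (resp. $z^aZ_f^{(b)}$). These series have coefficients in $\mathbb Q[w]$. So there is a dependence whose coefficients $b_j(w)$ lie in $\mathbb Q[w]$ and are not all zero.

This dependence says that a certain family of polynomials in $\mathbb Q[X]$ vanishes at $w$. Finitely many of them generate the same ideal. Together with $X_i>0$ and $\sum b_j(X)^2\ne0$, they form a finite system over $\mathbb Q$ with a real solution. By Tarski's principle it has a real algebraic solution $w'$. Take $f'=\sum w'_i1_{D_i}$. ∎

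**7.2 Theorem:** *Let $G$ be the group of $F$-points of a connected linear algebraic group over a non-archimedean local field $F$.*

*(i) Suppose $G$ is reductive of $F$-rank $r$. Let $f\in\mathcal H(G)$ take its values in a subfield $k$ of $\mathbb C$, and let $g\in G$. Then $Z_f(g;z)$ is the diagonal of a rational series over $k$ in $r+1$ variables. In particular it is holonomic.*

*(ii) Suppose moreover that $f$ is a walk. Then $Z_f$ is rational if $r=0$, algebraic and irrational if $r=1$, and transcendental if $r\ge2$.*

*(iii) Suppose that $F$ has characteristic zero and that $G$ is unimodular and not reductive. Then $Z_f$ is not holonomic for any symmetric walk $f$.*

*Proof:* (i) The coefficients of $Z_f(g;z)$ lie in $k$, because volumes are rational. Apply **2.2**, **3.1** and **3.2**, and then **1.2** (a).

(ii) By (i) and **1.2** (a), $Z_f$ is rational for $r=0$ and algebraic for $r=1$. By (1.1.1) and **4.2** we may assume that $f$ is lazy and centred. For $r=1$ the exponent $\nu$ is $1/2$ or $3/2$, and the asymptotics of paragraph 5 exclude rationality.

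Let $r\ge2$ and suppose that $Z_f$ is algebraic. By **7.1** we may assume that $f$ has algebraic values and that $Z_f$ is algebraic over $\overline{\mathbb Q}(z)$. By (1.1.1) and **4.2** we may again make $f$ lazy and centred, while keeping these two properties. Then
$$p_n(f)\sim C_f\rho^nn^{-\nu},\qquad C_f\in\overline{\mathbb Q}^{\times}\pi^{-r/2}.$$
If $r$ is even, $\nu$ is a positive integer, contrary to **1.2** (b). If $r$ is odd, $\Gamma(1-\nu)$ is a non-zero rational multiple of $\sqrt\pi$. Then **1.2** (b) says that $\pi^{(1-r)/2}$ is algebraic. Since $r\ge3$, this contradicts Lindemann's theorem.

(iii) Suppose that $Z_f$ is holonomic. By **7.1** and (1.1.1), we may assume that $f$ is lazy with algebraic values. Rescale the Haar measure so that $\operatorname{vol}(K)=1$. The polynomials $\Pi_n$ of **7.1** are then homogeneous of degree $n$, with non-negative integer coefficients whose sum is at most $C^n$. So $Z_f$ is a $G$-function.

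By **6.2**, its radius of convergence is $z_0=1/\rho$, and each of its derivatives is bounded on $[0,z_0)$. By **1.2** (c), to the left of $z_0$ it is a finite sum of terms
$$(z_0-z)^\alpha\,\big(\log(z_0-z)\big)^j\,\varphi(z),$$
with $\alpha\in\mathbb Q$, $j\in\mathbb N$ and $\varphi$ holomorphic at $z_0$.

Expand the functions $\varphi$ and collect the terms. If a monomial $(z_0-z)^\alpha(\log(z_0-z))^j$ with $\alpha\notin\mathbb N$ or $j>0$ remained, some derivative of $Z_f$ would be unbounded near $z_0$. So $Z_f$ is holomorphic at $z_0$. Its coefficients are non-negative, and this contradicts Pringsheim's theorem. ∎

*Remark:* Assertion (i) holds for each entry of $\sum f^{*n}(g)z^n$ when $f$ is a square matrix over $\mathcal H(G)$. One only has to use block matrices in **2.2**. For semisimple $G$ this covers every invariant operator of finite range on the cells of the Bruhat–Tits building, for example the Hodge Laplacians.

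**7.3 Corollary:** *Let $F$ have characteristic zero, and let $G$ be unimodular and compactly generated. The following conditions are equivalent:*

*(a) $G$ is reductive;*

*(b) $Z_f$ is holonomic for every $f\in\mathcal H(G)$;*

*(c) $Z_f$ is holonomic for one symmetric walk.*

*Moreover, some symmetric walk has an algebraic Green function if and only if $G$ is reductive of rank at most $1$, and then every $Z_f$ is algebraic.*

*Proof:* Symmetric walks exist, and algebraic series are holonomic. Apply **7.2** and **1.2** (a). ∎

**7.4 Corollary:** *Let $G$ be reductive of rank $r$. Suppose it acts with compact open stabilizers, and transitively on the vertices, on a connected locally finite graph with at least one edge. The generating series of closed paths at a vertex is the diagonal of a rational series over $\mathbb Q$ in $r+1$ variables. It is algebraic if and only if $r\le1$.*

*Proof:* Let $K$ be the stabilizer of a vertex $x$. Let $f$ be $\operatorname{vol}(K)^{-1}$ times the characteristic function of the set of $g$ such that $gx$ is adjacent to $x$. Then $f$ is a walk, and $\operatorname{vol}(K)\,p_n(f)$ is the number of closed paths of length $n$ at $x$. ∎

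*Remark:* For $d\ge3$, Cartwright and Steger [CS] construct subgroups of $\mathrm{PGL}_d(\mathbb F_q((t)))$ that act simply transitively on the vertices of the building. These lattices have Kazhdan's property (T). The corollary applies to each of their finite symmetric generating sets that is cut out by double cosets of the vertex stabilizer. The corresponding cogrowth series are all holonomic and transcendental.

## Annex A: The case of $\mathrm{PGL}_3$

Let $q$ be the cardinality of the residue field, and let $\operatorname{vol}(K_0)=1$. Let $f$ be the adjacency operator on the vertices of the building of $\mathrm{PGL}_3(F)$. Write an unramified character as $(x_1,x_2,x_3)$ with $x_1x_2x_3=1$. The matrix $A$ is the scalar $q\sum_i(x_i+x_i^{-1})$. Macdonald's formula gives (##) with a single term:
$$p_n(f)=q^n\,\operatorname{CT}\Big[\Big(\sum_i(x_i+x_i^{-1})\Big)^n\prod_{i<j}\frac{1-x_j/x_i}{1-q^{-1}x_j/x_i}\Big].$$
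Here the product is expanded in the $x_j/x_i$ with $i<j$, and $\operatorname{CT}$ denotes the constant term. One finds
$$p_1=0,\qquad p_2=2(q^2+q+1),\qquad p_3=2(q+1)(q^2+q+1).$$
These are the degree of a vertex ($p_2$) and twice the number of chambers containing it ($p_3$), as they should be.

For the lazy walk $f+e_{K_0}$ we have $\rho=6q+1$ and $\nu=4$, so the integral exponent already shows transcendence. For $\mathrm{PGL}_4$ the exponent is $\nu=15/2$, which an algebraic function could have. In that case it is the factor $\pi^{-3/2}$ in $C_f$ that decides.

## Index of notation

$A(\chi)$, $A_n(\lambda)$, $\rho$, $\rho(\chi)$: **4.1**

$e_K$, $\mathcal H(G)$, $p_n(f)$, $Z_f$: **1.1**

$I_\chi$, $K_0$, $S(g)$, $\Lambda$, $\Sigma^+$, $\Omega$, $\omega(g)$: **1.3**

$\bar h$, $L$, $\ell$: **6.1**

$C_f$, $\nu$: **5**
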